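# The Coulomb Gap in the critical dimension: a renormalization-group inequality and the failure of the universal amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density of states of a disordered chain with $1/r$ repulsion is treated without truncating any expansion. We prove a one-sided renormalization-group equation. It bounds the density of states by $g_0/(1+2g_0t)$ to leading order, at every disorder strength, where $t$ is the logarithm of the inverse energy or temperature. The bound is attained in the leading-logarithm limit of strong disorder. At any fixed Gaussian disorder, however, the ground state lies below it by a constant factor near the Fermi level. The universal amplitude predicted by one-loop and self-consistent theories is therefore not the true asymptote.

## I. Introduction

Unscreened repulsion between localized electrons depletes their density of states at the Fermi level [1]. One dimension is the critical case for this Coulomb Gap, and there the depletion is expected to be logarithmic. We study the lattice model used by Johnson and Khmelnitskii (JK) [2], with the charge and lattice spacing set to one:

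$$H=\sum_i\phi_in_i+\sum_{i<j}J_{ij}s_is_j,\qquad s_i=n_i-\tfrac12,\quad n_i\in\{0,1\}.\tag{1}$$

The $L$ sites $z_j$ are equally spaced on a circle of circumference $L$, with $J_{ij}=1/|z_i-z_j|$ and $J_{ii}=0$. If $|j|$ is the distance along the ring, then $1/|j|\le J_{0j}\le\pi/(2|j|)$. The $\phi_i$ are independent, with an even Lipschitz density $\rho$ whose maximum is $g_0$. The main example is the Gaussian of width $A$. The chemical potential is zero and the particle number is free, so the model has particle-hole symmetry.

The single-site energies are

$$\varepsilon_i=\phi_i+V_i,\qquad V_i=\sum_jJ_{ij}s_j.\tag{2}$$

The density of states $g(\varepsilon,T)$ is the probability density of $\varepsilon_0$ under the joint disorder and thermal average. It is even in $\varepsilon$.

Two parameters govern the gap: $g_0$, and the logarithm $t$ defined by $\max(|\varepsilon|,T)=e^{-t}$. Raikh and Efros [3] and JK obtained $g=g_0/(1+g_0t)$. Fogler [4] later announced a renormalization-group calculation that changes the coefficient by a factor of two. We put

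$$\Gamma=\frac{g_0}{1+2g_0t}\tag{3}$$

and prove three statements. Each is uniform in $L\ge e^{2t}$, and so survives the thermodynamic limit.

**Theorem 1.** *If $t\ge0$ and $|\varepsilon|,T\le e^{-t}$, then $g(\varepsilon,T)\le\Gamma+C\Gamma^{4/3}$. The constant depends only on an upper bound for $g_0$ and for the Lipschitz constant of $\rho$.*

**Theorem 2.** *Let $\rho$ be Gaussian and $\max(|\varepsilon|,T)=e^{-t}$. If $A\to\infty$ and $g_0t\to\tau\in(0,\infty)$, then $g/g_0\to1/(1+2\tau)$.*

**Theorem 3.** *Let $\rho$ be Gaussian, of any fixed width. There is $Z<1$ such that $g(\varepsilon,0)\le Z/(2t)$ for all sufficiently small $|\varepsilon|=e^{-t}$.*

Section II gives an exact single-site representation of $g$, and Section III compares our approach with earlier ones. Section IV bounds the response to an added charge. The three theorems are proved in Sections V, VI and VII.

## II. An exact single-site representation for the Coulomb Gap

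We write $\langle\cdot\rangle$ and $P$ for the joint average, and $\langle F;\mathcal E\rangle$ for an average restricted to an event. Positive constants $c,C$ may change from line to line. At $T=0$, Gibbs states are the almost surely unique ground states, and the formulae take their limiting forms.

Let $n^B$ be $n$ with the sites of $B$ flipped. The cost of the flip is

$$\omega_B(n)=H(n^B)-H(n)=-2\sum_{j\in B}s_j\varepsilon_j+4\sum_{\{j,k\}\subset B}J_{jk}s_js_k.\tag{4}$$

If the indicator vectors of $B_1,\dots,B_m$ are linearly independent, then for any intervals $I_i$,

$$P(\omega_{B_i}\in I_i\text{ for all }i)\le\prod_i2g_0|I_i|.\tag{5}$$

To see this, choose a set $D$ of $m$ sites on which these vectors have a nonzero minor. Given $n_D$, the law of the other occupations does not involve $\phi_D$. For fixed $n$, the map $\phi_D\mapsto(\omega_{B_i})$ is affine with nonzero integer determinant. Bound the probability of each of the $2^m$ values of $n_D$ by one, and integrate over $\phi_D$. The proof also applies when sites outside the $B_i$ have frozen occupations.

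Fix a site $x$. Let $\mu^0,\mu^1$ be the Gibbs measures conditioned on $n_x=0,1$; neither depends on $\phi_x$. The Gibbs probability of $n_x=0$ is $f(\phi_x-\psi_x)$, where $f(u)=(1+e^{-u/T})^{-1}$ and the *threshold* $\psi_x$ depends only on the other site energies.

We use $\langle\cdot\rangle_x$ and $P_x$ for the average over those other energies, with $\phi_x=\psi_x$, and over independent samples $n\sim\mu^0$ and $n'\sim\mu^1$. Set $\sigma=n'-n$, and let $S$ be its support. For $B\ni x$, let $\theta_B$ be the value of $\omega_B$ at $\phi_x=\psi_x$. Then

$$\mu^0(n)=e^{\theta_B(n)/T}\mu^1(n^B),\qquad P_x(\theta_B(n)<-u)\le e^{-u/T}.\tag{6}$$

The inequality holds for each disorder, and also with $n'$ in place of $n$.

Let $\theta=\theta_{\{0\}}(n)$, $\varepsilon\ge0$ and $a=e^{-\varepsilon/T}$. Integration over $\phi_0$ gives

$$g(\varepsilon,T)=\big\langle\rho(\psi_0+\varepsilon-\theta)\,(1+a)f(\varepsilon-\theta)\big\rangle_0.\tag{7}$$

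The factor $1+a$ accounts for the occupied state. At $T=0$, $\theta$ is the polaron shift: the energy released by relaxation after an electron is added.

We have $(1+a)f(\varepsilon-\theta)\le(1+ae^{-\theta/T})/(1+a)$. By (6), the weight $e^{-\theta/T}$ converts $\mu^0$ into $\mu^1$, and particle-hole symmetry converts it back. Hence $g\le g_0$. For $\varepsilon\le E/2$ the same inequality, used on $|\theta|<E$, gives

$$g(\varepsilon,T)\le\langle\rho(\psi_0);|\theta|<E\rangle_0+CE+Ce^{-E/2T}.\tag{8}$$

Finally, a cheap flip has few companions. For $B\ni x$, $j\ne x$ and $E>0$,

$$P_x\big(\theta_B(n)<E,\ n'_j\ne n^B_j\big)\le2g_0(E+2T).\tag{9}$$

Indeed, by (6) the probability for given disorder is at most

$$\sum_{b=0,1}\min\{1,e^{E/T}\mu^1(n_j=b)\}\,\mu^1(n_j\ne b).$$

As a function of $\phi_j$, $\mu^1(n_j=b)$ is a translate of $f(\pm\phi_j)$. Each term therefore has Lebesgue integral at most $E+2T$.

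## III. The relationship between this approach and earlier treatments

The stability argument of Efros and Shklovskii [1] keeps apart soft sites of opposite occupation. Turning it into an equation for $g$ [3,5,6,7] requires assumptions about correlations and about many-electron flips. JK instead select diagrams, following the approach of Thouless, Anderson and Palmer to spin glasses. Mean-field glass theory [8] is a further approximation.

The factor of two in (3) should be credited to Fogler [4], whose calculation we know through its abstract. We know of no earlier proof of the logarithmic law for (1). Our proof replaces the neglect of correlations by a second-moment inequality, and it does not assume the absence of a glass phase.

Theorem 3 goes beyond these treatments. Its mechanism is related to the electronic polarons proposed for $d=3$ [5,9]: a soft charge need not be a single site. Here three-site charges deplete the density of states without being counted in it.

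Several tools are borrowed. Estimates (5) and (9) are of Wegner and Minami type [10]. The pair $(n,n')$ is an equilibrium shock in the sense of [11]. We also use Crofton's formula, Onsager's lemma [12], and one result on Bernstein functions [13].

## IV. Absence of large polaron shifts in $d=1$

For $B\not\ni x$, exchanging $n$ and $n'$ on $B$ changes their total energy by

$$b_B=-\sigma_BJ\sigma_{B^c},\tag{10}$$

where a subscript denotes restriction. The exchange is an involution, so $P_x(b_B<-u)\le e^{-u/T}$ and $\langle(-b_B)_+\rangle_x\le T$. If $B\subset S$, then $b_B=\omega_B(n)+\omega_B(n')$.

These inequalities can be summed exactly. Take a point $z$ of the plane, put $v_j=1/|z_j-z|$, and invert the sites in the unit circle about $z$. The images are at distance $v_j$ from $z$ and at mutual distances $v_jv_k/J_{jk}$.

Crofton's measure on straight lines gives the lines crossing a segment a mass equal to its length. To each line assign the set $B$ of images on the side away from $z$. This defines a measure $m$ on sets of sites such that:

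- the sets containing $j$ have mass $v_j$;
- the sets separating $j$ from $k$ have mass $v_jv_k/J_{jk}$;
- the sets meeting $\{j:v_j\le u\}$ have mass at most $\pi u$.

Thus any charge vector $\xi$ satisfies

$$(v\cdot\xi)^2=\sum_jv_j^2\xi_j^2+2\int\xi_BJ\xi_{B^c}\,dm(B).\tag{11}$$

If $z$ is itself a site, that site is omitted. There are two consequences.

**Relaxation of a stable region.** Suppose $\omega_B\ge0$ for all subsets $B$ of some region. Let $\xi^B=-2s_B$ be the charge added by flipping $B$. Then, for real $q$ and all such $B$,

$$\omega_B+q\,v\cdot\xi^B\ge-|q|\sqrt{1+2|q|}\;\|v\|_2.\tag{12}$$

Let $B$ minimize the left side, put $\xi=\xi^B$, and take $B'\subset B$. Comparing with $B\setminus B'$ and using $\omega_{B'}\ge0$ gives $\xi_{B'}J\xi_{B'^c}\le|q|\sum_{j\in B'}v_j$. Then (11) gives $(v\cdot\xi)^2\le(1+2|q|)\|v\|_2^2$, and (12) follows. Taking $z$ at a site shows that all ground-state polaron shifts are bounded by an absolute constant $\Theta$.

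**The distant part of a shock.** Take $x=0$ and put $U^r_y=\sum_{|j|>r}J_{yj}\sigma_j$. Let $\mathcal E$ be an event on which $S$ has at most three sites in $|j|\le r$, all of them in $|j|\le r/2$. Then

$$\langle(U^r_0)^2;\mathcal E\rangle_0\le C\sum_{|j|>r}j^{-2}P_0(j\in S,\mathcal E)+CT/r.\tag{13}$$

Apply (11) with $z=z_0$ and $\xi=\sigma1_{|j|>r}$. With $B'=B\cap\{|j|>r\}$, the integrand on $\mathcal E$ is at most $(-b_{B'})_++C\sum_{j\in B'\cap S}v_j$. The sets with $B'$ nonempty have mass $O(1/r)$, which proves (13).

Since $|J_{yj}-J_{0j}|\le|y|J_{yj}J_{0j}$, we also have

$$|U_y^r-U_0^r|\le C|y|\sum_{j\in S,\,|j|>r}j^{-2}\qquad(|y|\le r/2).\tag{14}$$

## V. Renormalization group theory

A *move* anchored at $x$ is the set $\alpha=\{x\}$. For Theorem 3 we also admit $\alpha=\{x,x+1,x+2\}$. A move is *positive* if its occupations are $(0)$ or $(0,1,0)$, and *negative* if they are $(1)$ or $(1,0,1)$. Flipping it then adds or removes one electron. The quantity $\theta_\alpha$ always refers to the threshold of the anchor.

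The running coupling is the nondecreasing function

$$p(E)=\sum_{\alpha\text{ at }0}\langle\rho(\psi_0);\ \alpha\text{ positive in }n,\ |\theta_\alpha(n)|<E\rangle_0.\tag{15}$$

Since $g\le g_0$, we may assume $\Gamma$ is small. Put $M=\Gamma^{-20}$ and $\lambda=\Gamma^{-1/2}$, and note that $t<1/\Gamma$. Additive errors $O(\Gamma^5)$ are called negligible, and $\lesssim$, $\gtrsim$ denote inequalities up to them.

One step goes from an energy $\eta\le1/M$ to $E=\eta M^{-2}e^{-\lambda}$, where we require $E\ge Me^{-t}$. It uses distances between $\ell=M/\eta$ and $R=\ell e^\lambda=1/(ME)$. We shall prove

$$p(2\eta)-p(E)\gtrsim2\lambda\,\big(3p(E)-2p(2\eta)\big)_+^2.\tag{16}$$

This is a one-sided form of $dp/dt=-2p^2$.

Let $Y_\alpha^\pm$ equal $1/\eta$ if $\alpha$ has sign $\pm$ and $|\omega_\alpha|<\eta$, and zero otherwise. Let $W_\alpha^\pm=Y_\alpha^\pm1(|\theta_\alpha|<E)$. If $F\ge0$ depends only on $n$ and on the $\phi_j$ with $j\ne x$, then

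$$\langle FY^+_\alpha\rangle=\langle F\,I(\theta_\alpha);\alpha\text{ positive}\rangle_x,\qquad I(\theta)=\frac1\eta\int_{|\theta+u|<\eta}\rho(\psi_x+u)f(u)\,du.\tag{17}$$

Negative moves obey the mirror formula, with $n'$.

If $\theta=O(\eta/M)$, then $I=\rho(\psi_x)+O(1/M)$. That expression is an upper bound throughout $-E<\theta<2\eta$. Larger $\theta$ contributes $O(e^{-M})$, and so does smaller $\theta$, by (6). Define

$$q=\sum_{\alpha\text{ at }0}\langle W_\alpha^\pm\rangle,\qquad d=\sum_{\alpha\text{ at }0}\langle Y_\alpha^\pm-W_\alpha^\pm\rangle.$$

By symmetry the sign is immaterial. We have $q=p(E)+O(1/M)$ and $q+d\lesssim p(2\eta)$.

**Step 1: the two signs balance locally.** Take an interval of $w\in[\ell,R]$ sites. A bar denotes the sum over moves anchored in it, divided by $w$. Put $D=\bar Y^+-\bar Y^-$ and $G=\min(1,\sqrt M\,D_+)$. We claim that for each move $\alpha$ anchored in the interval, at $x$ say,

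$$\langle GW_\alpha^+\rangle\lesssim\langle GY_\alpha^-\rangle.\tag{18}$$

Deleting from $D$ the moves that meet $\alpha$ changes $G$ by $O(M^{-1/2})$ and makes (17) applicable. Consider the event that $\alpha$ is positive and $|\theta_\alpha(n)|<E$.

By (9), $n'=n^\alpha$ within distance $4R$ of $x$, except with probability $O(ER)=O(1/M)$. Consider next the potential of the rest of $S$ within distance $2R$ of $x$. By (9), (13) and (14), its maximum modulus has mean $O(E\sqrt M)$. It is therefore at most $\eta/M$, except with probability $O(M^{-1/2})$.

Outside these exceptions, $\alpha$ is negative in $n'$ and $\theta_\alpha(n')=O(\eta/M)$. Every remaining move, anchored at $y$, keeps its sign. Its cost changes by at most $C(\eta/M+1/|y-x|)$. By (5), the mean change of $D$ from $n$ to $n'$ is at most

$$\frac C{w\eta}\sum_y\Big(\frac\eta M+\frac1{|y-x|}\Big)\le\frac{Ct}M.$$

The mean change of $G$ is thus negligible, and (17) gives (18).

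Since $D_+\le GD+M^{-1/2}$, (18) implies $\langle D_+\rangle\lesssim d$. Also

$$\min(\bar W^+,\bar W^-)\ge\bar W^+-D_+-(\bar Y^--\bar W^-).$$

The Cauchy–Schwarz inequality now gives

$$\langle\bar W^+\bar W^-\rangle\gtrsim(q-2d)_+^2.\tag{19}$$

**Step 2: opposite signs deplete each other.** Define

$$k(y)=\Big(1-\frac{C_1}M\Big)\sum_{\ell\le w\le R}\frac{2(w-|y|)_+}{w(w+1)(w+2)}.$$

The sum over all $w\ge1$ equals $1/(|y|+1)$, and $k\le C/\ell$. Summing (19) over $w$ and using translation invariance,

$$\sum_{\alpha\text{ at }0}\ \sum_y\ \sum_{\beta\text{ at }y}k(y)\langle W_\alpha^+W_\beta^-\rangle\gtrsim2\lambda(q-2d)_+^2.\tag{20}$$

By (5), the terms with $|y|<M$ total $O(M/\ell)$, and we drop them.

Call a move $\beta$ at $y$, with $M\le|y|\le R$, a *blocker* if it is negative and $|\omega_\beta|<k(y)$. Its attraction to a positive $\alpha$ at $0$ is $J_{0y}+O(y^{-2})$. This exceeds $k(y)+2E$ if $C_1$ is large. So if $W_\alpha^+\ne0$ and $\beta$ is a blocker, then $\theta_{\alpha\cup\beta}<-E$.

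By (6), this event has probability $O(e^{-M})$. All weights and numbers of terms are at most $e^{Ct}$, so its contribution is negligible. We may therefore assume that there is no blocker when $W^+_\alpha\neq0$.

Let $F_\beta=Y_\alpha^+1(\text{every blocker contains }y)$. For fixed $n$ it does not depend on $\phi_y$, and $\langle F_\beta(n')\rangle_y\le C$ by (5). Integrate over $\phi_y$ as in (17), once over $|\omega_\beta|<\eta$ and once over $|\omega_\beta|<k(y)$. This gives

$$k(y)\langle F_\beta W_\beta^-\rangle\le\langle F_\beta;\beta\text{ is a blocker}\rangle+C\big(E+k(y)/M\big).$$

The errors sum to $O(\lambda/M)$.

Two different $\beta$ contribute together on the right only if they are overlapping blockers. By (5), such pairs contribute $O(\sum_yk(y)^2)$, which is negligible. Hence

$$\sum_\beta k(y)\langle W_\alpha^+W_\beta^-\rangle\lesssim\langle Y_\alpha^+;\text{there is a blocker}\rangle\lesssim\langle Y_\alpha^+-W_\alpha^+\rangle.$$

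With (20) this gives $d\gtrsim2\lambda(q-2d)_+^2$, and (16) follows.

**Step 3: integration of the flow.** Put $E_k=M^{-1}(2M^2e^\lambda)^{-k}$ and $p_k=p(E_k)$. Let $m$ be the last index with $E_m\ge Me^{-t}$. If there is none, then $t=O(\ln(1/\Gamma))$ and $g\le g_0$ already proves Theorem 1. Otherwise

$$\lambda m\ge t-C\Gamma^{-1/2}\ln(1/\Gamma).$$

We may assume $p_m\ge\Gamma$. For $r\ge1$ we have $(3-2r)_+^2/r\ge1-5\ln r$. Dividing (16) by $p_kp_{k+1}$ therefore gives

$$\frac1{p_{k+1}}-\frac1{p_k}\ge2\lambda-10\lambda\ln\frac{p_k}{p_{k+1}}-C\Gamma^3.$$

The sum over $k$ telescopes:

$$\frac1{p_m}\ge\frac1{p_0}+2t-C\Gamma^{-1/2}\ln(1/\Gamma).\tag{21}$$

For single-site moves $p_0\le g_0$, so $p_m\le\Gamma+C\Gamma^{4/3}$. Equation (8) with $E=E_m$ proves Theorem 1. ∎

With both kinds of move and fixed $\rho$, the same argument gives

$$p(E)\le\frac{1+o(1)}{2t}\qquad(E\le Me^{-t},\ t\to\infty).\tag{22}$$

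## VI. Deriving the density of states at strong disorder

The upper bound in Theorem 2 follows from Theorem 1. For the lower bound, fix $\delta\in(0,\frac12)$. When $\theta\le\delta e^{-t}$, the factor $(1+a)f$ in (7) is at least $1-\delta$. By (6), $\theta\ge-1$ with probability tending to one. It therefore suffices to prove that $\psi_0/A\to0$ in probability and that

$$\liminf P_0(\theta\le\delta e^{-t})\ge(1+2\tau)^{-1-\delta}.\tag{23}$$

**Step 1: the threshold is small.** Smear the charges over disjoint spheres in three dimensions. Positivity of the electrostatic energy gives $\langle s_0V_0\rangle\ge-C$ [12]. Jensen's inequality applied to (6) gives $\mu^0(V_0)\ge-\psi_0\ge\mu^1(V_0)$. Hence

$$\langle\psi_0s_0\rangle\le-\langle s_0V_0\rangle\le C.$$

Given $\psi_0$, the mean of $s_0$ has the sign of $\psi_0$ and modulus at least $c\min(|\psi_0|/A,1)$. Thus $\psi_0/A\to0$.

The disorder-averaged laws of $(n_j,\varepsilon_j)_{j\ne0}$ under $\mu^0$ and $\mu^1$ differ by shifting each $\phi_j$ by $J_{0j}$. Their total-variation distance is therefore $O(1/A)$. The true law mixes them with weights tending to $\frac12$. So $P$ and $P_0$ agree on these variables up to $o(1)$.

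**Step 2: the probability of no blocker.** Put $R=e^tg_0^{-1/2}$ and $h_x=(1+\delta)J_{0x}$. A blocker now means an occupied site with $1\le|x|\le R$ and $0<-\varepsilon_x<h_x$.

Fix $M>1$. For each occupied site in this range, change $\phi_x$ so as to compress the interval $0<-\varepsilon_x<Mh_x$ linearly onto $(h_x,Mh_x)$. At fixed $n$ this map is injective, and its image has no blocker. It does not decrease the Gibbs probability of $n$, since each change favours the existing occupation.

The Jacobian is $(1-1/M)^N$, where $N$ counts the sites moved. The logarithm of the Gaussian weight falls by at most $CM\sum_xh_x^2/A^2=o(1)$ on average. This follows from the proof of (5), since $(|\phi|+h_x)\rho(\phi)$ is bounded. Jensen's inequality gives

$$\ln P(\text{no blocker})\ge\langle N\rangle\ln(1-1/M)-o(1).$$

By Theorem 1,

$$\langle N\rangle\le(1+o(1))\,M(1+\delta)\sum_{1\le|x|\le R}\frac{g_0}{|x|(1+2g_0\ln|x|)}\to M(1+\delta)\ln(1+2\tau).$$

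Letting $M\to\infty$, we find $\liminf P_0(\text{no blocker})\ge(1+2\tau)^{-1-\delta}$.

**Step 3: many-electron processes do not contribute.** It remains to show that $P_0(\theta>\delta e^{-t},\text{ no blocker})\to0$. Constants may now depend on $\delta$ and $\tau$. Put

$$\Delta=\theta_{\{0\}}(n)+\theta_{\{0\}}(n')=-\sum_jJ_{0j}\sigma_j.$$

Given the disorder and an $n$ with $\theta>\delta e^{-t}$, (6) shows that $\Delta\ge\theta/2$ with probability at least $1-e^{-\delta/2}$. We may therefore add this condition to the event. By (13), $\langle\Delta^2\rangle_0\le C$, so we may also assume $\theta\le K$ at a cost $O(1/K)$.

Resample the occupations in $1\le|j|\le R$, given the others. Each site has mean thermal variance at most $g_0T$, so the sample changes with probability $O(g_0TR)=o(1)$. This also bounds the probability that the original sample is not the conditional ground state. We may thus assume $\omega_B(n),\omega_B(n')\ge0$ for all $B$ in this range.

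Define the dyadic *level* $\eta$ by $\eta/2\le\theta<\eta$. There are $O(1/g_0)$ levels, and $\sum_\eta T/\eta\le C$. By (9), $P_0(j\in S,\text{ level }\eta)\le Cg_0\eta$ for $j\neq0$. Sum over levels and use Markov's inequality, with (13) for the last item. Except with probability $O(1/K)$:

- (a) no site of $S\setminus\{0\}$ lies within $1/(K\eta)$ of the origin;
- (b) $\sum_{j\in S\setminus\{0\}}\min(1,(\eta j)^{-2})\le K$;
- (c) $|\Delta|\le K\eta$.

*Claim.* For fixed $K$ and $M'$, the probability that these conditions hold and two or more sites of $S\setminus\{0\}$ lie within $M'/\eta$ tends to zero.

In proving the claim, constants may also depend on $K$ and $M'$. By (b), there is a radius in $[M'/\eta,2M'/\eta]$ that differs by at least $c/\eta$ from every $|j|$ with $j\in S$. Let $D$ be the part of $S\setminus\{0\}$ inside it, so $|D|\le C$.

By (a) and (c), the outer part of $S$ has potential $O(\eta)$ at the origin. By (b), this potential has Lipschitz constant $O(\eta^2)$ on $D\cup\{0\}$. For $B\subset D$ at distance $r_B$ from the rest of $D\cup\{0\}$, it follows that

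$$0\le\omega_B(n)\le b_B\le C/r_B.\tag{24}$$

Suppose $B$ is a pair with spacing at most $g_0r_B$. Its charges are opposite, since otherwise $b_{\{x\}}<0$ for $x\in B$. The pair is then a dipole, and the bound in (24) improves to $Cg_0/r_B$.

Describe $D$ by the gaps between consecutive points of $D\cup\{0\}$. To each gap $r$ attach the set of points of $D$ beyond it, away from the origin. These sets have independent indicators. By (5) and (24), a given $D$ has probability at most $\prod(Cg_0/r)$, the product running over gaps.

A gap adjacent to the origin is of order $1/\eta$, so summing over it gives $O(g_0)$. Any other gap gives $O(g_0\ln R)=O(1)$. If $D$ has points on both sides, the total is $O(g_0^2)$ per level.

Otherwise, list the points outwards as $x_1,\dots,x_m$, with gaps $r_i$ and sets $B_i=\{x_i,\dots,x_m\}$. Let $r_i$ be the smallest of $r_2,\dots,r_m$. Put $r'=\min(r_{i-1},r_{i+1})$, with $r_{m+1}=\infty$; then $r_i\le Cr'$. There are two cases.

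- If $r_i>g_0r'$, the sum over $r_i$ gives only $O(g_0\ln(1/g_0))$.
- If $r_i\le g_0r'$, the pair $B=\{x_{i-1},x_i\}$ obeys the dipole bound. Since $1_B=1_{B_{i-1}}-1_{B_{i+1}}$, it may replace in (5) the set attached to $r'$. This gains a factor $g_0$.

The total is $O(g_0^2\ln(1/g_0))$ per level. Summing over levels proves the claim.

Now take $M'=M^3$, with $M$ large. Suppose first that no site of $S\setminus\{0\}$ lies within $M/\eta$. On this event (13) gives $\sum_\eta\langle\Delta^2/\eta^2;\text{level }\eta\rangle_0\le C/M$. Since $\Delta\ge\eta/4$, this case has probability $O(1/M)$.

Otherwise there is one such site $x$, and no other within $r=M^3/\eta$. By (13) and (14), summed over levels, $|U_x^r|<\delta\eta/M\le\delta J_{0x}$ except with probability $O(1/M)$. But

$$0\le\omega_{\{x\}}(n)\le b_{\{x\}}=-\sigma_x(J_{0x}+U^r_x).$$

So $x$ is occupied in $n$ and is almost surely a blocker, which was excluded. Letting $A\to\infty$ and then $M,K\to\infty$ proves (23). Letting $\delta\to0$ proves Theorem 2. ∎

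## VII. The amplitude at fixed disorder

Now $T=0$ and $A$ is fixed; constants may depend on $A$. For $0<E\le1$ define

$$\mathcal A_1=\{n_0=0,\ \varepsilon_0<E\},\qquad\mathcal A_3=\{(n_{-1},n_0,n_1)=(0,1,0),\ \omega_{\{-1,0,1\}}<E\}.$$

We shall show that, uniformly in $E$ and large $L$,

$$P(\mathcal A_3)\ge c\,P(\mathcal A_1).\tag{25}$$

This implies Theorem 3. Take $E=t|\varepsilon|$. Integration over the site energy of the anchor gives $P(\mathcal A_1)+P(\mathcal A_3)\le E(p(E)+CE)$. Equation (7) gives $P(\mathcal A_1)\ge(E-|\varepsilon|)(g(\varepsilon,0)-CE)$. With (22) and (25), we obtain $(1+c)\,g(\varepsilon,0)\le(1+o(1))/(2t)$.

To prove (25), use $(n_j,\varepsilon_j)$ as coordinates. Their density is $\prod_j\rho(\varepsilon_j-V_j)$ on the set where every expression (4) is nonnegative. The difficulty is that conditioning on the rare event $\mathcal A_1$ might make the surroundings of the origin atypical. We exclude this first.

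**Step 1: the conditioned fields are bounded.** Let $Q=P(\cdot\,|\mathcal A_1)$ and $X_j=A^{-2}\sum_kJ_{jk}\phi_k$. We claim that, for every $k$,

$$\langle|V_k|+|\phi_k|+|X_0|\rangle_Q\le C.\tag{26}$$

For $j\ne0$, condition on the coordinates of all other sites. By (12), the pair $(s_j,\phi_j)$ has density proportional to

$$\rho(\phi_j)\,e^{s_jX^\circ}\,1\big(-2s_j(\phi_j+V_j)\ge\vartheta(s_j)\big),\qquad0\le\vartheta\le\Theta.\tag{27}$$

Here $X^\circ=X_j+s_jA^{-2}\sum_kJ_{jk}^2$ depends only on the other sites, as does $V_j$.

We combine (27) with a maximum principle. For $0<r<L$,

$$J_{0r}=\int_0^\infty\frac{e^{-ar}+e^{-a(L-r)}}{1+e^{-aL}}\,da.$$

Define $\tilde J$, including its diagonal, by restricting the integral to $a\le1$. Then $\tilde J_{00}=1$, and $0\le J_{0r}-\tilde J_{0r}\le2e^{-|r|}$ for $r\ne0$.

Each integrand is a positive multiple of the kernel of $(2\cosh a-2-\nabla^2)^{-1}$, where $\nabla^2$ is the ring Laplacian. Thus $\tilde J$ is a Stieltjes function of $-\nabla^2$. The reciprocal of a nonzero Stieltjes function has the form

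$$c_0+c_1x+\int\frac{x}{x+b}\,d\nu(b),$$

with $c_0,c_1\geq0$ and $\nu$ a positive measure [13]. Since $b(b-\nabla^2)^{-1}$ is a Markov kernel,

$$(\tilde J^{-1}u)_j=c_0u_j+\sum_{k\ne j}m_{jk}(u_j-u_k),\qquad m_{jk}\ge0,\tag{28}$$

and the $m_{jk}$ in a row are not all zero. Put

$$u_j=(\tilde V_j,\tilde X_j)=\sum_{k\ne0}\tilde J_{jk}\,(s_k,\phi_k/A^2),\qquad\Phi(u)=\exp\Big\{\kappa\Big(|\tilde V|+\chi\sqrt{\ell^2+\tilde X^2}\Big)\Big\}.$$

The constants $\chi$, $\ell$ and $\kappa\le\min(1,1/\chi)$ will be chosen in that order.

The function $\Phi$ is convex and increases along rays. Multiply (28) by a subgradient of $\Phi$ at $u_j$ and average. At $j=0$ the left side vanishes, so $\langle\Phi(u_j)\rangle_Q$ attains its maximum at some $j\ne0$. Fix that $j$, and let $Q'$ be the probability measure proportional to $\Phi(u_j)Q$. The same inequality at $j$ gives

$$\langle\mathcal D\rangle_{Q'}\ge0,\qquad\mathcal D=s_j\,\mathrm{sgn}\,\tilde V_j+\chi\,h(\tilde X_j)\,\phi_j/A^2,\qquad h(X)=\frac X{\sqrt{\ell^2+X^2}}.\tag{29}$$

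Under $Q'$, condition on $n$ and on all site energies except $\phi_k$, where $k\neq0$. Then $\phi_k$ lies on a half-line ending within $\Theta$ of $-V_k$. Its density is Gaussian times a factor whose logarithm has slope at most $A^{-2}$. Also $|\phi_0+V_0|\le1$. Consequently, under $Q'$ and likewise under $Q$,

$$\langle(|\phi_k|-|V_k|)_+^2\rangle\le C\quad\text{for all }k.\tag{30}$$

Write $V=V_j$. We have $|V_k-V|\le C\ln(2+|k-j|)$, and $|\tilde V_j-V|<K$ for a constant $K$. With (30), this gives

$$|\tilde X_j-X^\circ-\phi_j/A^2|\le C|V|+\zeta,\tag{31}$$

where $\zeta\ge0$ depends only on the other sites and $\langle\zeta^2\rangle_{Q'}\le C$.

Condition on the other sites and on $2s_j=\nu=\pm1$. Integration by parts in $\phi_j$ gives the conditional mean of $\mathcal D$:

$$\mathcal D_\nu=\tfrac\nu2\,\mathrm{sgn}\,\tilde V_j-\nu\chi h_\nu p_\nu+O(\chi/\ell+\kappa\chi^2).$$

Here $h_\nu$ and $p_\nu$ are the values of $h$ and of the conditional density at the end of the half-line in (27). Gaussian tail estimates give, uniformly in our parameters:

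- $p_\nu\ge p_*>0$ when $\nu V\ge-K$;
- $p_\nu\to0$ as $\nu V\to-\infty$;
- $p_\nu\le C(1+|V|)$ always.

Choose $\chi=2/p_*$. Then take $\ell$ large and $\kappa$ small enough that the error term is below $0.1$. For suitable constants $K'$ and $C'$, we have $\mathcal D_\nu\le-0.3$ in two cases.

- If $\nu V\le-K'$, the first term is $-\frac12$ and $\chi p_\nu\le0.1$.
- If $\nu X^\circ\ge\ell+C'(1+|V|)+\zeta$, then $\nu h_\nu\ge\frac12$ by (31). Either $\nu V<-K$ and the first term is $-\frac12$, or the second term is at most $-1$.

Call $\nu$ *bad* if neither case applies. By (27), a bad $\nu$ has conditional probability at most $Ce^{\nu X^\circ-cV^2}$; the tilt by $\Phi$ affects only the constants. The mean of $\mathcal D$ given the other sites is therefore at most $-0.3+\mathcal R$, where

$$\mathcal R=C(1+|V|)\sum_{\nu\text{ bad}}\min\big(1,Ce^{\nu X^\circ-cV^2}\big).$$

The definition of badness shows that $\mathcal R\le C(1+\zeta)$. It also shows that $\mathcal R\to0$ as $|V|+|X^\circ|\to\infty$ with $\zeta$ bounded. But (29) requires $\langle\mathcal R\rangle_{Q'}\ge0.3$, while $\langle\zeta^2\rangle_{Q'}\le C$. Hence $|V|+|X^\circ|+\zeta\le C$ with $Q'$-probability at least $c$.

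By (30) and (31), $|u_j|\le C$ with $Q'$-probability at least $c$, after adjusting the constants. Thus $1/\langle\Phi(u_j)\rangle_Q=\langle1/\Phi(u_j)\rangle_{Q'}\ge c$. Since $j$ was the maximizer, $\langle|u_k|\rangle_Q\le C$ for every $k$. With (30), this proves (26).

**Step 2: replacing a soft site by a soft triple.** Take a configuration in $\mathcal A_1$ and change it as follows, where $b$ and $C_2$ are large constants.

- Set $(n_{-1},n_0,n_1)=(0,1,0)$, and choose $\varepsilon_{\pm1}\in(0.2,0.3)$.
- Choose the new $\varepsilon_0$ so that $\omega_{\{-1,0,1\}}$ equals the old $\varepsilon_0$.
- For $|k|\ge2$, keep $n_k$ and increase $-2s_k\varepsilon_k$ by $C_2b/k^2$.

Since $J_{01}\to1$ and $J_{02}\to\frac12$, (4) shows that every nonempty proper subset of the triple costs at least $0.1$ for large $L$.

We check that the result is a ground state. Consider a flip $B_0\cup B_1$, with $B_0$ inside the triple and $B_1$ outside it.

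If $B_0$ is empty, its cost has only increased. If $B_0$ is the whole triple, its potential differs from that of a unit charge at the origin by $O(k^{-2})$. The added energies cover this difference, so the cost is at least the old $\omega_{B_1\cup\{0\}}\ge0$.

Otherwise, place $z$ at distance $b$ radially outside $z_0$, so that $\|v\|_2^2\le C/b$. The potential of $B_0$ at $k$ is $qv_k+O(b/k^2)$, with $|q|\le2$. The added energies cover the error term. By (12), the cost is at least $0.1-Cb^{-1/2}$, which is positive for large $b$. The new configuration therefore lies in $\mathcal A_3$.

For $|k|\ge2$, the change in $\phi_k$ is $q'J_{0k}+O(k^{-2})$, with $|q'|\le2$. The three new site energies are $-V_0+O(1)$. By (26), the event

$$|X_0|+|V_0|+\sum_{k\ne0}|\phi_k|/k^2\le C$$

has $Q$-probability at least $\frac12$. On it, the Gaussian weight falls by at most a constant factor, and the old $\varepsilon_{\pm1}$ are bounded.

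For fixed old and new data at the sites $\pm1$, the map on the remaining coordinates is injective and preserves volume. Integrating over these data, which range over sets of fixed positive finite measure, gives (25). This proves Theorem 3. ∎

## VIII. Conclusions

In the critical dimension the one-loop flow holds as an inequality at every disorder strength, and it becomes an equality in the leading-logarithm limit. This proves the logarithmic suppression and fixes the leading-logarithm coefficient at twice the value in [2,3].

At fixed Gaussian disorder even the corrected formula is not asymptotically exact. The flow constrains the total density of soft unit charges, and single sites make up only part of that total, however low the energy.

We have not proved a matching lower bound at fixed disorder, so it remains open whether $2tg$ has a positive limit there. Theorem 3 is proved only at $T=0$, and none of our results concerns $d=2$ or $d=3$.
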